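\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,braket}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb E}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cP}{\mathcal P}
\newcommand{\cW}{\mathcal W}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cS}{\mathcal S}
\newcommand{\cC}{\mathcal C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\GS}{\mathcal E_{\rm GS}}
\title{Gaussian Scrooge Ensembles in the XX Chain:\\ a Proof of Deep Thermalization at Finite Temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Measuring the bath of a free-fermion chain leaves a subsystem in a random pure Gaussian state. For quenches of the XX chain followed by Bell-type measurements, numerical evidence suggests that this state is eventually drawn from the Gaussian Scrooge ensemble of the reduced generalized Gibbs ensemble (GGE). We determine the limit rigorously for a class of two-site periodic initial states, with no averaging over dynamics, states, bases or time. It is a mixture of Gaussian Scrooge ensembles, built on the GGE conditioned on the bath outcomes. For nearest-neighbour dimer states the mixture has a single term, which proves the conjecture for the quenches on which it was tested. For longer dimers the outcomes near the boundary remain informative, and the conjecture fails already for the second moment.
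\end{abstract}

\tableofcontents

\section{Introduction}

After a quench, a small part of an integrable system relaxes to a generalized Gibbs ensemble (GGE). This statement concerns the state obtained by discarding the bath. If the bath is measured instead, each outcome leaves a pure state, and these states with their Born weights form the \emph{projected ensemble}~\cite{choi,cotler}. Its convergence to a universal law is called \emph{deep thermalization}.

In chaotic systems the expected law is the Scrooge ensemble~\cite{jrw}, or a mixture of Scrooge ensembles when the outcomes reveal conserved charges~\cite{mark,chang}. Exact results exist for solvable circuits at infinite temperature~\cite{hc}. Theorems at finite temperature have started from a suitably random global state~\cite{mok,wgq}.

For free fermions, Lucas \emph{et al.}~\cite{lucas} proposed a description through a representative state of the whole chain. Bejan, B\'eri and McGinley~\cite{bbm} proved convergence to the Gaussian Haar ensemble in random matchgate circuits. The fermionic Gaussian Scrooge ensemble was introduced by Sun and Zhang~\cite{sz}, who derived it with replicas for the SYK$_2$ model, and by Russotto, Klobas, Calabrese and Bertini~\cite{rkcb}. It has since been characterized by an entropy principle~\cite{ar}. Ref.~\cite{rkcb} conjectures that it describes finite-temperature quenches of the XX chain, on the basis of a heuristic argument and of simulations from dimer states. We know of no earlier proof of Scrooge statistics at finite temperature for a fixed local Hamiltonian, initial state and measurement basis.

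In this work we give such a proof in the setting of Ref.~\cite{rkcb}. It covers the full distribution and allows the thermodynamic limit to be taken first. It also corrects the conjecture: the limit is in general a mixture, and a sublattice structure makes the mixture trivial for the simulated states. The mixture is the Gaussian counterpart of the generalized Scrooge ensembles of Refs.~\cite{mark,chang,mok}.

The proof measures the bath in a convenient order and treats the correlation matrix as a martingale. We control the errors of successive Schur complements as Kyng and Sachdeva~\cite{ks} do for randomized Gaussian elimination. Our derivation of Gaussian statistics is in the spirit of the eigenvector moment flow~\cite{by} and of the projection theorem of Ref.~\cite{df}.

Section~\ref{sec:DT} recalls the ensembles and Sec.~\ref{sec:model} defines the model. Section~\ref{sec:result} states the theorem and applies it to dimer states. Section~\ref{sec:proof} derives it from two propositions, and Sec.~\ref{sec:concl} concludes. The propositions are proved in the appendices.

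\section{Deep thermalization of Gaussian states}
\label{sec:DT}

A Gaussian state is fixed by its real antisymmetric correlation matrix $\Gamma_{ab}=\frac i2\langle[\gamma_a,\gamma_b]\rangle$, and it is pure when $\Gamma^2=-1$. A complete Gaussian measurement of the bath $B$ gives an outcome $z$ with probability $p(z)$ and leaves a pure matrix $\Gamma_A(z)$ on the $L_A$ sites of $A$. The projected ensemble is the law of $\Gamma_A(z)$.

Let $\rho$ be a Gaussian state of $A$ with correlation matrix $\Delta$, where $\|\Delta\|<1$. Draw a pure Gaussian state $\ket\phi$, with matrix $\Phi$, from the invariant measure on $O(2L_A)/U(L_A)$ reweighted by $2^{L_A}\braket{\phi|\rho|\phi}=\sqrt{\det(\Delta+\Phi)}$. The \emph{Gaussian Scrooge ensemble} $\GS[\Delta]$ is the law of the normalized state $\sqrt\rho\ket\phi$. Its average state is $\rho$, and the matrix of $\sqrt\rho\ket\phi$ is~\cite{rkcb}
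\begin{equation}\label{eq:filter}
\Gamma=\Delta-S(\Delta+\Phi)^{-1}S,\qquad S=\sqrt{1+\Delta^2}.
\end{equation}
Throughout, $\|\cdot\|$, $\|\cdot\|_2$ and $\|\cdot\|_1$ are the operator, Frobenius and trace norms.

\section{Model, initial states and measurements}
\label{sec:model}

We take $H=-\sum_x(c_{x+1}^\dagger c_x+{\rm h.c.})$ on a ring of even length $L$, with hopping matrix $h$. The subsystem is $A=\{1,\dots,L_A\}$, with $L_A$ even and fixed. Majorana operators $\gamma(u)=\sum_x(u_xc_x+\bar u_xc_x^\dagger)$ are labelled by $u\in\mathbb C^L\cong\mathbb R^{2L}$. A state of fixed particle number with $C_{xy}=\langle c_x^\dagger c_y\rangle$ then has $\Gamma=i(2C-1)$, regarded as a real-linear map.

\medskip\noindent\textbf{Measurement protocol.} As in Ref.~\cite{rkcb}, on each pair of bath sites we measure $i\gamma(\delta_{2j-1})\gamma(\delta_{2j})$ and $i\gamma(i\delta_{2j-1})\gamma(i\delta_{2j})$. We call the real plane belonging to one such bilinear a \emph{mode} $\mu$, inside $A$ as well. Let $E_\mu=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ act on this plane. The outcomes $z_\mu=\pm1$ are collected in $Z=\sum_\mu z_\mu E_\mu$.

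Suppose a set $e$ of modes is measured, and let $D=\Gamma_{ee}$. The Born probability and the matrix left on the complement $\bar e$ are~\cite{bravyi}
\begin{equation}\label{eq:update}
p(z)=2^{-|e|}\sqrt{\det(D+Z)},\qquad \Gamma'=\Gamma_{\bar e\bar e}-\Gamma_{\bar ee}R\,\Gamma_{e\bar e},\qquad R=(D+Z)^{-1}.
\end{equation}
The surviving columns of $\Gamma$ are thus transformed by the linear map $Tx=x_{\bar e}-\Gamma_{\bar ee}Rx_e$. The following identities are checked in App.~\ref{app:id}.

\begin{lemma}\label{lem:id}
(a) $\|\Gamma'\|\le\|\Gamma\|$. If $\|D\|<1$, then $\E R=0$, $\E[z_\mu R]=-E_\mu$ and $\E[R(1+D^2)R^T]=1$.

(b) Let $\Gamma$ be pure. Then $\Gamma'T=T\Gamma$. The matrix $X=\Gamma_{\bar ee}R$ obeys $\Gamma'X=-XZ$ and $X^TX=R^T(1+D^2)R$. For $U\subset\bar e$,
\begin{equation}\label{eq:screen}
\E\|\Gamma'_{U\bar e}-\Gamma_{U\bar e}\|_2^2=\|\Gamma_{Ue}\|_2^2 .
\end{equation}

(c) Let $\Gamma$ be pure and let all modes be measured. Then $2R+Z$ anticommutes with $Z$, and $2R+\Gamma$ anticommutes with $\Gamma$. Moreover $\E|x^T(2R+\Gamma)y|^2\le|x|^2|y|^2$.
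\end{lemma}

\noindent\textbf{Initial states.} We consider pure Gaussian states of fixed particle number whose matrix $\Gamma_0$ has finite range and is invariant under translation by two sites. Split $\Gamma_0=\Gamma_\infty+K_0$ into its even and odd parts under translation by one site. The first commutes with $h$ and the second anticommutes with it, so
\begin{equation}
\Gamma_t=\Gamma_\infty+K_t,\qquad K_t=e^{2iht}K_0,\qquad K_0^2=-1-\Gamma_\infty^2 .
\end{equation}
Here $\Gamma_\infty$ is the matrix of the GGE. Let $(\mathcal Tu)_x=(-1)^{x+1}\bar u_x$ be the antiunitary symmetry identified in Ref.~\cite{rkcb}. We assume:
\begin{itemize}
\item[(H1)] $\lambda=\|\Gamma_\infty\|<1$ on the infinite chain, that is, $0<n(k)<1$ for all momenta.
\item[(H2)] If $u\neq0$ lies in a single mode, then $K_0u$ is not an eigenvector of $\mathcal T$.
\end{itemize}

\noindent\textbf{Dimer states.} For odd $r\ge1$ let
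\begin{equation}\label{eq:dimer}
\ket{\alpha,r}\propto\prod_j\big(c^\dagger_{2j-1}+\alpha\,c^\dagger_{2j-1+r}\big)\ket0,\qquad \operatorname{Re}\alpha\ne0,\quad|\alpha|\ne1 .
\end{equation}
Both finite-temperature quenches simulated in Ref.~\cite{rkcb} are of this form with $r=1$. Put $\beta=\alpha/(1+|\alpha|^2)$. The matrix $\Gamma_\infty$ only connects sites at distance $r$, with amplitude of modulus $|\beta|$. Hence $\lambda=2|\beta|<1$.

To check (H2), note that $-iK_0$ has nonzero real diagonal entries, and entries $\pm\beta$ at $(x,x+r)$. Multiplication by $i$ exchanges the eigenspaces of $\mathcal T$, so it suffices to consider $v=-iK_0(u_1\delta_1+u_2\delta_2)$ with $u_1,u_2$ real. An eigenvector of $\mathcal T$ is imaginary on all even sites or on all odd sites. In the first case, site $1-r$ forces $u_1=0$ and then site $2$ forces $u_2=0$. In the second case, sites $2+r$ and $1$ give the same conclusion.

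\section{Finite-temperature projected ensemble}
\label{sec:result}

Measure the bath of the infinite chain in the GGE itself. The subsystem is left in the mixed state
\begin{equation}\label{eq:Delta}
\Delta(z)=\Gamma_{\infty,AA}-\Gamma_{\infty,AB}(\Gamma_{\infty,BB}+Z_B)^{-1}\Gamma_{\infty,BA},\qquad\|\Delta(z)\|\le\lambda .
\end{equation}
By (H1) the Neumann series of the inverse converges. Outcomes at distance $x$ from $A$ therefore affect $\Delta(z)$ only by $O(e^{-cx})$.

\begin{theorem}\label{thm}
Assume (H1) and (H2). For every continuous function $f$,
\begin{equation}\label{eq:main}
\lim_{t\to\infty}\ \sup_{L\ge20t}\Big|\sum_zp(z)f(\Gamma_A(z))-\E_{z\sim{\rm GGE}}\ \E_{\Gamma\sim\GS[\Delta(z)]}f(\Gamma)\Big|=0 .
\end{equation}
\end{theorem}

In particular all moments, and the distribution of every entanglement entropy inside $A$, converge when $L\to\infty$ is followed by $t\to\infty$.

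\subsection{Exact non-revelation for nearest-neighbour dimers}

\begin{corollary}
For the states \eqref{eq:dimer} with $r=1$, the projected ensemble converges to the Gaussian Scrooge ensemble $\GS[\Gamma_{\infty,AA}]$ of the reduced GGE.
\end{corollary}
\begin{proof}
The matrix $\Gamma_{\infty,BB}+Z_B$ splits into two half-lines, each coupled to $A$ through its end site only. It connects only sites of opposite parity, and so does its inverse. The on-site block of the inverse at each end site therefore vanishes. Hence $\Delta(z)=\Gamma_{\infty,AA}$ for every $z$.
\end{proof}

\subsection{Boundary revelation for longer dimers}

\begin{corollary}\label{cor:fail}
Take the states \eqref{eq:dimer} with $r=3$, and $L_A\ge6$. There are unit vectors $u,v$ on sites $2,3$ such that $\langle i\gamma(u)\gamma(v)\rangle$ has variance at least $|\beta|^4$ in the limiting projected ensemble. Its variance in $\GS[\Gamma_{\infty,AA}]$ is $O(1/L_A)$. The two ensembles thus differ for all large $L_A$.
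\end{corollary}
\begin{proof}
Sites $2,3$ couple to the bath only through the measured pair $-1,0$. Choose $u,v$ so that $\Gamma_{\infty,BA}u=|\beta|\delta_{-1}$ and $\Gamma_{\infty,BA}v=|\beta|\delta_0$. Then $u^T\Delta(z)v$ is $|\beta|^2$ times the off-diagonal entry of $R$ on one mode $\mu$. By Lemma~\ref{lem:id}(a) this entry has mean zero and covariance $-1$ with $z_\mu$, so its variance is at least $1$. Since $\GS[\Delta]$ has mean $\Delta$, the first claim follows.

For a single Scrooge ensemble, lift $\Phi$ to $O(2L_A)$ with the Frobenius metric, whose Ricci curvature is $(L_A-1)/2$. The Hessian of $\log\det(\Delta+\Phi)$ and the gradient of $u^T\Gamma v$ are bounded in terms of $\lambda$ alone. The Bakry--\'Emery criterion~\cite{bgl} bounds the variance by the squared Lipschitz constant divided by the curvature minus the Hessian bound. The variance is therefore $O(1/L_A)$ in each parity sector. The sector means are expectation values in $\rho$ projected on fixed parity. By Wick's theorem they differ by $O(\lambda^{L_A-1})$.
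\end{proof}

The argument of Ref.~\cite{rkcb} concerns information about extensive charges, which is diluted in a large bath. The information in Eq.~\eqref{eq:Delta} comes from GGE correlations across the boundary of $A$ and is not diluted.

\section{Derivation of the limiting ensemble}
\label{sec:proof}

We imagine that $A$ is measured too. All measurements commute, so their order can be chosen freely. We first show that the state remains delocalized until only $t^\epsilon$ blocks are left near $A$. We then show that many translates of $A$ couple to these blocks like Gaussian vectors. The resulting rotational symmetry fixes the ensemble.

We fix any sequence with $t\to\infty$ and $L\ge20t$, omit integer parts, and set
\[
n=t^{1/\log\log t},\qquad\ell=\log^2t,\qquad w=t(\log\log t)^2 .
\]
The symbol $\Lambda$ stands for $n^C$ with a constant $C$ that may change, so that $\Lambda=t^{o(1)}$. \emph{Negligible} means smaller than every power of $1/t$. An event holds \emph{with overwhelming probability} (w.o.p.) if it fails with negligible probability.

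\subsection{Delocalization under measurement}

If $L\le4t^5$, cut the ring into \emph{cells} of between $n/2$ and $n$ sites, separated by \emph{gaps} of $\ell$ sites. Cells and gaps are unions of measured pairs. If $L>4t^5$, do this only in $|x|\le t^5$, with a gap at each end, and call the rest the outer region $\cO$. The \emph{window} consists of the cells in $|x|\le w$, or of all cells if $L\le8w$.

The gaps are measured first. At any later stage, $\cC$ is the set of unmeasured cells and $\Gamma$ is the current pure matrix on $\cC\cup\cO$. For cells $a\ne b$ put
\begin{gather*}
D_a=\Gamma_{aa},\qquad V_a=1+D_a^2,\qquad P_{ab}=\|\Gamma_{ab}\|_2^2,\qquad P_{aa}=0,\\
F_a=\Gamma_{a\cO}\Gamma_{a\cO}^T,\qquad g=\sum_a\tr F_a .
\end{gather*}
Let $D_a^\infty$ be the block on $a$ of the GGE conditioned on the gap outcomes. On complex block-diagonal matrices $X=\bigoplus_aX_a$ define
\begin{equation}
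(\cP X)_a=\sum_{b\ne a}\Gamma_{ab}X_b\Gamma_{ab}^T,\qquad(\cW X)_a=\E[R_aX_aR_a^T],
\end{equation}
where $R_a=(D_a+Z_a)^{-1}$ is averaged over the outcomes of $a$. Both maps preserve positivity and are self-adjoint for the Frobenius product. Norms of such maps refer to $\|\cdot\|_2$. Purity and Lemma~\ref{lem:id}(a) give
\begin{equation}\label{eq:sumrule}
\cP1=V-F,\qquad\cW V=1 .
\end{equation}

After the gaps we measure all cells outside the window. We then measure the window cells in uniformly random order. \emph{Level $m$} is the moment when $m$ cells remain.

\begin{proposition}\label{prop:flat}
Fix $\epsilon>0$ and let $c_0=1/400$. W.o.p., at all levels $t^\epsilon\le m\le2t^{1/2}$,
\begin{gather}
P_{ab}\le\Lambda/m,\qquad\|D_a-D_a^\infty\|+\tr F_a\le\Lambda m^{-1/2},\qquad g\le\Lambda,\label{eq:flat}\\
\Big\|\cP\cW X-\frac{\tr X}{\tr V}V\Big\|_2\le m^{-c_0}\|X\|_2\quad\text{for all }X.\label{eq:gap}
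\end{gather}
\end{proposition}

The proof occupies Apps.~\ref{app:gaps}--\ref{app:sweep}.

\subsection{Gaussian statistics of probe cells}

Let $J$ be a direct sum of a fixed number of blocks $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. A \emph{frame} is a real matrix $Y$, with rows in $\cC\cup\cO$, such that $\Gamma Y=YJ$. At each measurement we replace $Y$ by $TY$, which is again a frame by Lemma~\ref{lem:id}(b).

Set $m_0=t^{1/2}$, $m_1=t^\epsilon$ and $N=t^{1/10}$. At level $m_0$ define the Gaussian frame
\[
\tilde Y=(\xi-\Gamma\xi J)/\sqrt{2\dim\cC}.
\]
Here $\xi$ has independent standard normal entries in the $\dim\cC$ rows belonging to $\cC$, and vanishes on $\cO$. The average over $\xi$ is written $\tilde\E$. The law of $\tilde Y$ is invariant under right multiplication by orthogonal matrices commuting with $J$.

\begin{proposition}\label{prop:gauss}
Let frames $Y_1,\dots,Y_N$ and weights $0\le\theta_j\le2/N$ with $\sum_j\theta_j=1$ be determined at level $m_0$. Suppose that there, w.o.p.,
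\begin{equation}\label{eq:frames}
\|Y_{j,a}\|^2\le\Lambda/m_0,\qquad\|Y_j^TY_k-\delta_{jk}\|\le1/N,\qquad\|Y_{j,\cO}\|^2\le1/N .
\end{equation}
For each $d$ there is $\delta>0$, independent of $\epsilon$, such that for large $t$, with probability at least $1-t^{-\delta}$, at level $m_1$
\begin{equation}\label{eq:moments}
\Big\|\sum_j\theta_jY_j^{\otimes k}-\tilde\E\,\tilde Y^{\otimes k}\Big\|_2\le t^{-\delta}\qquad(k\le d).
\end{equation}
\end{proposition}

This is proved in App.~\ref{app:flow}. From now on $d\ge4$ is fixed, and $\epsilon$ is so small that $m_1^{2d+2}\le\min(t^\delta,N)$.

For a measured set $M$, let $R^M=(\Gamma_{t,MM}+Z_M)^{-1}$ and $X^M=\Gamma_{t,\bar MM}R^M$. When a further set $e$ is measured, block inversion gives for the old columns and the old block
\begin{equation}\label{eq:pivot}
X^M\mapsto TX^M,\qquad R^M\mapsto R^M+(X^M_e)^TRX^M_e .
\end{equation}
The new columns and the new diagonal block are the $X$ and $R$ of Lemma~\ref{lem:id}. Since $R^M$ and $X^M$ do not depend on the order, we may compute them as if any chosen cells had been measured last.

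The \emph{probes} are the $N$ cells measured between levels $m_0+N$ and $m_0$. Select the same fixed number of modes in each probe $j$, and let $X_j$ be the corresponding columns of $X^M$. By Eq.~\eqref{eq:flat} at level $m_0+N$, the matrix of the probes is $\bigoplus_jD_j^\infty+O(\Lambda Nm_0^{-1/2})$. Let $W_j=(X_j^TX_j)^{1/2}$ at level $m_0$. Lemma~\ref{lem:id}(b) shows that $W_j$ and $W_j^{-1}$ are bounded and that
\[
Y_j=X_jW_j^{-1}O_j
\]
are frames satisfying \eqref{eq:frames}. Here $O_j$ is a diagonal sign matrix that conjugates $-Z_j$ to $J$.

Let $G=2(\Gamma_t+Z)^{-1}+Z$, computed from the complete record. By Lemma~\ref{lem:id}(c) it is the part of $2(\Gamma_t+Z)^{-1}$ that anticommutes with $Z$. We mark such parts by a superscript minus. With $\Gamma$ at level $m_1$ and $Z$ the remaining outcomes, put
\[
\mathsf M=1_\cC\big[2(\Gamma+Z)^{-1}+\Gamma\big]1_\cC .
\]
Apply \eqref{eq:flat} to the last $m_1$ cells together with two probes $j,k$, which is again a uniformly random set. It shows that at level $m_1$, w.o.p., $\|X_j\|\le C$ and $\|X_{j,\cO}\|^2\le\Lambda m_1^{-1/2}$. It also gives $R^M_{jk}=\delta_{jk}R_j+O(\Lambda m_1^{-1/2})$, where $R_j$ is the selected block of $(D_j^\infty+Z)^{-1}$.

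Now use \eqref{eq:pivot} once for all remaining modes, and bound the contribution of $X_{j,\cO}$ by Lemma~\ref{lem:id}(c). The term $X^T\Gamma X$ commutes with $Z$ and drops out. On the selected modes we obtain
\begin{equation}\label{eq:G}
G_{jk}=2\delta_{jk}R_j^-+X_j^T\mathsf MX_k+\varepsilon_{jk},\qquad\E\big[\|\varepsilon_{jk}\|^2;\Omega\big]\le\Lambda m_1^{-1/2}.
\end{equation}
Here $\Omega$ is the event that the preceding estimates and \eqref{eq:moments} hold and that $\|\mathsf M\|_2\le m_1^2$. We use at most $n+1$ selections of modes, and $\E\|\mathsf M\|_2^2\le\Lambda m_1^2$. Hence ${\rm Prob}(\Omega)\ge1-1/m_1$.

On $\Omega$, the moments of $Y_j^T\mathsf MY_j$ over $j$, up to order $d/2$, are within $1/m_1$ of their Gaussian values. So are the moments of $Y_j^T\mathsf MY_k$ over pairs $j\ne k$, up to order four. No finer control of the last measurements has been used.

\subsection{Non-degeneracy of the last measurements}

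For independent Gaussian frames with two columns, let $\sigma^2=\tilde\E\|\tilde Y_1^T\mathsf M\tilde Y_2\|_2^2$. We must exclude that this scale vanishes.

\begin{lemma}\label{lem:sigma}
$\lim_{s\to0}\limsup_{t\to\infty}{\rm Prob}(\sigma\le s)=0$.
\end{lemma}
\begin{proof}
\emph{Very small $\sigma$.} Choose $m_2=m_1^{1/100}$ probes at random, and select in turn the first, second, \dots\ mode of every probe. By \eqref{eq:G} and moment matching, the blocks of $G$ between different chosen cells have total mean square at most $\Lambda m_2^2m_1^{-1/5}\to0$ on $\Omega\cap\{\sigma<m_1^{-1/10}\}$.

On the chosen cells $G=2(\Gamma_*+Z)^{-1}+Z$, where $\Gamma_*$ is their pure matrix given all other outcomes. Since $\|\Gamma_*+Z\|\le2$, if $G$ is block diagonal up to $o(1)$ then so is $\Gamma_*$, and its diagonal blocks have norm $1-o(1)$. But Proposition~\ref{prop:flat} at level $m_2$, followed by \eqref{eq:screen} for the measurement of $\cO$, shows that a given block has norm at most $\lambda+o(1)$ with probability tending to one. Hence ${\rm Prob}(\sigma<m_1^{-1/10})\to0$.

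\emph{Flipping two outcomes.} Select one mode per probe. Put $y_{jk}=\|G_{jk}\|$ and $\hat y_{jk}=\|X_j^T\mathsf MX_k\|$, and write $\langle\cdot\rangle$ for the average over $j\ne k$. Let $z'$ be the record with the outcomes in $I=\{j,k\}$ reversed. Since $G$ is antisymmetric and anticommutes with $Z$, we have $G_{jj}=0$ and $G_{jk}$ is a multiple of an orthogonal matrix. Equation~\eqref{eq:update} and the Woodbury identity give, for $y_{jk}\neq0$,
\begin{equation}\label{eq:flip}
p(z')=y_{jk}^2\,p(z),\qquad y'_{jk}=1/y_{jk},\qquad G'_{\bar I\bar I}=G_{\bar I\bar I}-G_{\bar II}G_{II}^{-1}G_{I\bar I}.
\end{equation}
On $\Omega$ we have $\langle\hat y^2\rangle\asymp\sigma^2$ and $\langle\hat y^4\rangle\le C\sigma^4$, up to errors $C/m_1$. By the Paley--Zygmund and Markov inequalities there is $c_1>0$ with the following property. If $\sigma\ge m_1^{-1/10}$, at least a fraction $4c_1$ of the pairs obeys $2c_1\sigma\le\hat y\le\sigma/(2c_1)$.

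Let $\mathcal B$ be the set of records in which at most a fraction $c_1$ of the pairs has $y>1$. On $\Omega\cap\mathcal B$, either $\sigma\le1/c_1$ or $\langle(y-\hat y)^2\rangle\ge c\sigma^2$. In both cases $\langle y^21_{y\ge b}\rangle\le Cb^{-2}+C\langle(y-\hat y)^2\rangle$ for every $b>0$. Using \eqref{eq:G} and ${\rm Prob}(\Omega^c)\le1/m_1$, we get
\begin{equation}\label{eq:UI}
\E\Big[1_{\mathcal B}\big\langle y^2\,1\{b\le y\le m_1^{1/5}\}\big\rangle\Big]\le Cb^{-2}+o(1).
\end{equation}

Now suppose $m_1^{-1/10}\le\sigma\le s$. Up to probability $o(1)$, $\Omega$ holds and $\langle(y-\hat y)^2\rangle\le m_1^{-2/5}\ll\sigma^2$. Then at least a fraction $c_1$ of the pairs has $c_1\sigma\le y_{jk}\le\sigma/c_1$, with rows $j$ and $k$ of $y$ of mean square at most $C\sigma^2$. Flip such a pair. By \eqref{eq:flip} the remaining entries still have mean square at most $C\sigma^2$, so $z'\in\mathcal B$ if $s$ is small. Also $c_1/s\le y'_{jk}\le m_1^{1/5}$ and $p(z)=(y'_{jk})^2p(z')$. Summing over $z$ and applying \eqref{eq:UI} to $z'$ gives
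\[
c_1\,{\rm Prob}(m_1^{-1/10}\le\sigma\le s)\le Cs^2+o(1).\qedhere
\]
\end{proof}

\subsection{From rotational invariance to the Scrooge ensemble}

\begin{proof}[Proof of Theorem~\ref{thm}]
Let $L_A\ge4$. Pass to a subsequence along which the law of $(\Delta,z_A,\Gamma_A)$ converges. The entries of $K_t$ tend to zero and $\Delta$ is quasi-local. In the limit, therefore, $\Delta$ has its GGE law and ${\rm Prob}(z_A|\Delta)=\braket{z_A|\rho|z_A}$, where $\rho$ has matrix $\Delta$. Given $\Delta$ and the projected state $\ket\psi$, the probability of $z_A$ is $|\braket{z_A|\psi}|^2$. In particular $\Gamma_A+Z_A$ is almost surely invertible. Define
\[
R=(\Delta+Z_A)^{-1},\qquad W=(R^TS^2R)^{1/2},\qquad\Xi=W^{-1}\big[2(\Gamma_A+Z_A)^{-1}+Z_A-2R^-\big]W^{-1}.
\]

\emph{Step 1: invariance of $\Xi$.} In each probe select an even translate $A_j$ of $A$ at its centre. The probes are chosen independently of the outcomes, so by translation invariance each $(\Delta_j,z_{A_j},\Xi_j)$ has the law of $(\Delta,z_A,\Xi)$. Block inversion gives $G_{A_jA_j}=2(\Gamma_{A_j}+Z_{A_j})^{-1}+Z_{A_j}$. It also identifies $R_j$ and $W_j$ with the $R$ and $W$ of $A_j$, up to $o(1)$. Thus \eqref{eq:G} reads $O_j\Xi_jO_j=Y_j^T\mathsf MY_j+o(1)$ in probability.

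Take weights $\theta_j\propto\theta(\Delta_j,z_{A_j})$, with $\theta$ continuous and valued in $[1,2]$. Up to a negligible error they are known at level $m_0$. The weighted empirical law of $Y_j^T\mathsf MY_j$ then matches the law of $\tilde Y^T\mathsf M\tilde Y$ in all moments up to order $d/2$, within $o(1)$.

The latter is a quadratic polynomial in Gaussian variables, and its second moment is tight by Lemma~\ref{lem:id}(c). Such laws with bounded second moment have uniformly exponential tails. Their closure is thus compact and consists of laws determined by their moments. Hence the weak distance between the two laws tends to zero in probability as $t\to\infty$ and then $d\to\infty$.

The limit law of $(\Delta,z_A,\Xi)$ does not depend on $d$, and $\theta$ is arbitrary. So, given $(\Delta,z_A)$, the law of $\Xi$ is invariant under conjugation by orthogonal matrices commuting with $Z_A$. Moreover, an off-diagonal $2\times2$ block of $\tilde Y^T\mathsf M\tilde Y$ has mean square $\sigma^2$. By the Carbery--Wright inequality~\cite{cw}, its norm is below $\eta\sigma$ with probability at most $C\sqrt\eta$. Lemma~\ref{lem:sigma} then gives $\Xi\ne0$ almost surely.

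\emph{Step 2: removing the filter.} Let $\Phi$ be the matrix of $\ket\phi\propto\rho^{-1/2}\ket\psi$. Write $z=z_A$, and let $\Phi_z=\Delta-SRS$ be the matrix of $\ket{\phi_z}\propto\sqrt\rho\ket z$. Direct multiplication gives $\Phi_zSR=SRZ_A$. Hence $U=SRW^{-1}$ is orthogonal and $UZ_AU^T=\Phi_z$. The Woodbury identity applied to \eqref{eq:filter} gives $(\Gamma_A+Z_A)^{-1}=R+RS(\Phi+\Phi_z)^{-1}SR$, so
\[
\Xi=-U^T\big[2(\Phi+\Phi_z)^{-1}+\Phi_z\big]U .
\]
Fix $\Delta$, and let $\nu$ be the conditional law of $\phi$ divided by $\braket{\phi|\rho|\phi}$. Given also $z$, the law of $\phi$ is proportional to $|\braket{\phi_z|\phi}|^2d\nu$. Step 1 therefore says that the restriction of $\nu$ to $\{\braket{\phi_z|\phi}\ne0\}$ is invariant under the stabilizer $U_z\cong U(L_A)$ of $\Phi_z$, and has no atom at $\phi_z$.

\emph{Step 3: $\nu$ is uniform.} On this set $\ket\phi\propto\exp(\sum\Theta_{ik}b_i^\dagger b_k^\dagger)\ket{\phi_z}$, where the $b_i$ annihilate $\phi_z$. The antisymmetric matrix $\Theta$ is almost surely nonzero, and $U_z$ acts on it by congruence.

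Let $z'$ differ from $z$ in two modes. Then $\phi_{z'}$ is obtained from $\phi_z$ by two operators linear in the fermions, so $\braket{\phi_{z'}|\phi}/\braket{\phi_z|\phi}$ is a nonzero affine function of $\Theta$. The orbit of any $\Theta\ne0$ is invariant under phases and spans all antisymmetric matrices. By analyticity the function is nonzero almost everywhere on the orbit. Iterating, $\nu$-almost every $\phi$ overlaps all $\phi_z$ of its parity.

In each parity sector $\nu$ is thus invariant under all the corresponding groups $U_z$. A sector contains at least eight distinct $\Phi_z$, so two of these groups differ. They generate $SO(2L_A)$, because the complement $\Lambda^2\mathbb C^{L_A}$ of $\mathfrak u(L_A)$ in $\mathfrak{so}(2L_A)$ is irreducible. Hence $\nu$ is uniform in each sector. The relation ${\rm Prob}(z|\Delta)=\braket{z|\rho|z}$ fixes the mass of each sector to be $2^{L_A-1}$. Given $\Delta$, the law of $\psi$ is therefore $\GS[\Delta]$. Every subsequential limit is the same, which proves \eqref{eq:main}.

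For $L_A=2$, apply the result to four sites and measure two of them. The ensemble $\GS$ results from measuring the ancilla of a Gaussian purification in a Haar-random Gaussian basis~\cite{sz}. Any such purification will do, since they differ by Gaussian unitaries and unentangled modes. Projecting two sites turns a purification of $\rho$ into a purification of the conditional state, and the claim follows.
\end{proof}

\section{Conclusions}
\label{sec:concl}

We have proved deep thermalization at finite temperature for a class of deterministic quenches of the XX chain. The limit depends on the initial state only through the GGE. It is the Gaussian Scrooge ensemble proposed in Ref.~\cite{rkcb} for nearest-neighbour dimers. In general it also depends on GGE correlations across the boundary of the subsystem, and Corollary~\ref{cor:fail} shows that this effect persists for arbitrarily large subsystems.

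Our argument gives no convergence rate, so the power laws seen numerically in Ref.~\cite{rkcb} remain to be derived. It also leaves out occupations that reach $0$ or $1$, and states that violate (H2). The Hamiltonian enters the estimates only through App.~\ref{app:gaps}, which suggests that other quadratic chains can be treated in the same way.

\appendix

\section{Identities for Gaussian measurements}
\label{app:id}

Here we prove Lemma~\ref{lem:id}.

(a) Given $x$ on $\bar e$, let $y=-R\Gamma_{e\bar e}x$. Then $\Gamma(x,y)=(\Gamma'x,-Zy)$, so $|\Gamma'x|^2+|y|^2\le\|\Gamma\|^2(|x|^2+|y|^2)$. This gives the norm bound. Next, $d\log p=\frac12\tr(R\,dD)$. Differentiating $\sum_zp=1$ and $\E z_\mu=-\frac12\tr(E_\mu D)$ gives the first two averages. They imply $\E[RZ]=\E[ZR]=1$. The third follows from $R(1+D^2)R^T=ZR+RZ-1$.

(b) Put $\mathsf B=\Gamma_{\bar ee}$. Purity gives $\mathsf B^T\mathsf B=1+D^2$ and $\Gamma_{\bar e\bar e}\mathsf B=-\mathsf BD$. Thus $\Gamma'\mathsf B=\mathsf BR(1-ZD)=-\mathsf BRZ(D+Z)$, which is $\Gamma'X=-XZ$. It follows that $T\Gamma=(\Gamma',XZ)=\Gamma'T$. Equation~\eqref{eq:screen} holds because $\E\Gamma'=\Gamma_{\bar e\bar e}$ and the rows of $\Gamma$ and $\Gamma'$ are unit vectors.

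(c) Both $\{\Gamma,\Gamma+Z\}$ and $\{Z,\Gamma+Z\}$ equal $(\Gamma+Z)^2$. Hence $\{\Gamma,R\}=\{Z,R\}=1$, which gives the anticommutation relations. For orthonormal $x,y$, rotate the state by $e^{\theta\gamma(x)\gamma(y)/2}$. Then $\partial_\theta\log p=\pm x^T\Gamma(2R+\Gamma)y$, while $\E(\partial_\theta\log p)^2\le4\|\partial_\theta\psi\|^2\le1$. The bound for all $x,y$ follows because $\Gamma(2R+\Gamma)$ is antisymmetric and $\Gamma$ is orthogonal.

\medskip\noindent\textbf{Two concentration bounds.} We use the matrix Freedman inequality~\cite{tropp} in the following form. Consider a matrix martingale of dimension polynomial in $t$, with increments of norm at most $b$. W.o.p.\ it stays below $(b+v)\log^2t$ as long as both its predictable quadratic variations have norm at most $v^2$.

The second bound is a consequence of the first.
\begin{itemize}
\item[(R)] Let cells be drawn in uniformly random order. Suppose that before each draw the remaining cells carry weights $u_e\ge0$ with $\sum_eu_e\le b$. Then the drawn weights sum to at most $\Lambda b$ w.o.p.
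\end{itemize}
Indeed, their conditional means sum to $O(b\log t)$.

\section{The state after measuring the gaps}
\label{app:gaps}

In this appendix a superscript $\circ$ refers to the moment when only the gaps have been measured.

\subsection{Size of the correlations}

The entries of $K_t$ are finite combinations of Bessel functions of argument $4t$. The standard uniform bound on these, and their exponential decay outside the light cone, give $\|K_{t,xy}\|^2\le C(\omega+\chi)(x-y)$, where
\[
\omega(x)=\frac{1_{|x|\le5t}}{t^{1/2}\,(t^{1/3}+||x|-4t|)^{1/2}},\qquad\chi(x)=\frac{n^{-1/2-|x|/(100t)}}{t\,(1+|x|/t)^2}.
\]
For $L\ge20t$, windings around the ring are exponentially small. From $\sum\omega\le C$ and $\sum\omega^2\le Ct^{-1}\log t$ we get $(\omega+\chi)*(\omega+\chi)\le n^{2/3}\chi$. These envelopes vary slowly on the scale $n$, apart from the harmless cutoff. Restricting the intermediate site to the gaps therefore improves the bound by a factor $C\ell/n$.

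Fix sites $x,y$ outside the gaps, with $|x|,|y|\le2t^5$. Postpone the at most two gaps that $\Gamma_\infty$ couples to them, and measure the others one at a time. On $x$, $y$ and the unmeasured gaps, write the current matrix as $\Gamma_\infty+K_t+\varepsilon$. By \eqref{eq:update}, $\varepsilon$ is a martingale. Its increments contain two factors $K_t+\varepsilon$, because $\Gamma_\infty$ couples none of these indices to the gap being measured.

As long as $\|\varepsilon_{x'y'}\|^2\le\chi(x'-y')$ for all entries, the matrices $R$ are bounded and each entry has quadratic variation at most $C\ell^2n^{-1/3}\chi$. By Freedman's inequality this condition persists w.o.p. Now measure the postponed gaps and expand \eqref{eq:update} around $\Gamma_\infty$. For unit vectors $v,u$ at $x,y$,
\begin{equation}\label{eq:dress}
v^T\Gamma^\circ u=v^T\Gamma^\circ_\infty u+\tilde v^TK_t\tilde u+O\Big(\ell^C\big(\sqrt\chi+t^{-1/3}\sqrt\omega\big)(x-y)\Big).
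\end{equation}
Here $\Gamma_\infty^\circ$ is the GGE conditioned on the gap outcomes, and $\tilde u=u-R\Gamma_\infty u$, with $R$ the GGE resolvent on the gaps. By the Neumann series, $\tilde u$ is exponentially localized, uniformly in the outcomes. Also $|\tilde u|\ge|u|$. For the same reason $\Gamma_\infty^\circ$ is negligible across a gap. Sites beyond $2t^5$ are unaffected by \eqref{eq:screen}.

Define $Q_a=\sum_bP_{ab}^2$. We have shown that, w.o.p.,
\begin{equation}\label{eq:start}
Q_a^\circ\le\Lambda/t,\qquad P^\circ_{ab}+\|D_a^\circ-D_a^\infty\|^2\le\Lambda t^{-2/3},
\end{equation}
and that correlations of cells over distances above $w/2$ are negligible.

\subsection{Lower bound on transport}

We compare maps by their action on positive matrices. Let $\cW_I$ be $\cW$ restricted to the cells in $I$.

\begin{lemma}\label{lem:doeblin}
W.o.p.\ the following holds, for any blocks $\|D_a\|<1$ used in $\cW$. Let $I$ be an interval of cells of length between $10t$ and $8w$. There is $j=O(w/t)$ such that, for all $X\ge0$ supported in $I$,
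\[
\cW(\cP^\circ\cW_I)^jX\ge\frac{\tr X}{nt}\quad\text{on every cell within distance $t$ of $I$}.
\]
\end{lemma}
\begin{proof}
By Wick's theorem ${\rm Cov}(z_\mu,z_{\mu'})=-\det D_{\mu\mu'}$ for $\mu\ne\mu'$, so the covariance matrix of the outcomes has norm at most $2$. Together with $\E[z_\mu R]=-E_\mu$, Cauchy--Schwarz gives $\E|v^\dagger Ru|^2\ge\frac12\sum_\mu|v^\dagger E_\mu u|^2$. Thus $\cW\ge\frac12\cW_0$, where $\cW_0X=\sum_\mu E_\mu XE_\mu^T$. The map $\cW_0$ preserves the trace and makes $X$ block diagonal in the modes. It therefore suffices to follow vectors in a single complexified mode.

Write one-particle vectors as $v_x=i^x(\xi_x+i\eta_x)$. The real fields $\xi,\eta$ are the two $\mathcal T$-components of $v$, and we complexify them. The map $e^{2iht}$ multiplies the Fourier transform of each by $e^{4it\sin q}$. Up to signs, the modes are the pairs $(\xi_y,\eta_{y+s})$, with $s=1$ for odd $y$ and $s=-1$ for even $y$. For $v$ exponentially localized at the origin and $|y|\le3t$, stationary phase gives
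\begin{equation}\label{eq:sp}
\xi_y(t)=(8\pi t\sin q)^{-1/2}\sum_\pm\hat\xi(\pm q)e^{\pm i\vartheta(y)}+o(t^{-1/2}),
\end{equation}
and likewise for $\eta$. Here $\cos q=-y/4t$, $q\in(0,\pi)$ and $d\vartheta/dy=q$.

Call a mode of a cell \emph{interior} if $\Gamma_\infty$ does not couple it to a gap. All but a fraction $o(1)$ of the modes are interior, and $\tilde u=u$ on them. The error in \eqref{eq:dress} is $o(t^{-1/2})$ at the distances used below.

\emph{One step.} Let $u$ be a unit vector in any mode of a cell. The vectors $K_0\tilde u$ lie in a compact family of nonzero, exponentially localized vectors, since $K_0$ is invertible by (H1). Their Fourier transforms are analytic and cannot vanish on an interval. By \eqref{eq:dress} and \eqref{eq:sp}, $\Gamma^\circ u$ has squared norm at least $c$ on the interior modes of any interval of length $t/10$ within distance $2t$.

\emph{Two steps.} Let $u,u'$ be unit vectors in interior modes at a distance between $t/2$ and $3t$. We claim that
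\begin{equation}\label{eq:two}
\sum_\mu\big|\det\big((K_tu)_\mu,(K_tu')_\mu\big)\big|^2\ge c/t ,
\end{equation}
where $\mu$ runs over the interior modes between them. By \eqref{eq:sp} each determinant is a sum of four waves $e^{\pm i\vartheta\pm i\vartheta'}$. Their frequencies $\pm q\pm q'$ are distinct modulo $\pi$ except at finitely many values of $y/t$, so the cross terms average to zero. The coefficient of $e^{i\vartheta+i\vartheta'}$ is proportional to
\[
\hat\xi(q)\hat\eta'(q')e^{isq'}-\hat\eta(q)\hat\xi'(q')e^{isq},
\]
where the transforms are those of $K_0u$ and $K_0u'$. Since $q\ne q'$, it vanishes for both $s=\pm1$ only if $\hat\xi(q)\hat\eta'(q')=0$. By (H2), applied to real and imaginary parts, both factors are nonzero trigonometric polynomials. So $t$ times the sum approaches a positive integral. Compactness in $u$, $u'$ and the rescaled distance gives \eqref{eq:two}.

The sum in \eqref{eq:two} is, to leading order, a lower bound for a matrix element of $\cP^\circ\cW_0\cP^\circ$ between rank-one matrices. Add one step at each end, using self-adjointness at the far end. For cells $a,b$ at a distance between $t$ and $3t$, this gives $[\cW(\cP^\circ\cW)^4X_a]_b\ge(c/t)\tr X_a$, using only cells between $a$ and $b$.

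Any two cells of $I$ are joined by the same number $O(w/t)$ of such moves, with each intermediate cell free to vary over a length $t/10$. One last step reaches the cells within distance $t$ of $I$. The resulting constant $c^{O(w/t)}$ exceeds $1/n$.
\end{proof}

\section{Measuring a set of cells}
\label{app:step}

Here we show that $\cP$ evolves almost deterministically while the state is delocalized.

\begin{lemma}\label{lem:step}
Suppose $\|D_a\|\le\lambda+o(1)$ and $Q_a\le Q$ for all cells, with $1/t\le Q\le t^{-c}$. Split $\cC=\cS\cup\cK$, and suppose that $\cH=\sum_{i\ge0}(\cP\cW_\cS)^i$ converges with $\|\cH\|\le\tau\le Q^{-1/40}$. Measure $\cS$ in random order and mark the final quantities by primes. Then w.o.p.:

(a) $\|\Gamma'_{ab}-\Gamma_{ab}\|_2^2\le\Lambda\tau Q$ for $a,b\in\cK$, and $\|\cP'-1_\cK\cH\cP1_\cK\|\le Q^{1/6}$.

(b) Let $X$ be a multiple of $\Gamma_{\cdot b}$ or of $\Gamma_{\cdot\cO}$. Put $f_a=\|X_a\|_2^2$, omitting $a=b$, and suppose $\sum_af_a\le1$ throughout. Write $q_U=\sum_{a\in U}f_a^2$, $q=q_\cC$ and $Q_U=\max_{a\in U}Q_a$. Then
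\begin{align}
q'&\le\Lambda(q+\tau Q),\label{eq:q1}\\
q'&\le2q_\cK+\Lambda\tau\sqrt{Q_\cK(q+Q)}+Q^{1/8}(q+Q).\label{eq:q2}
\end{align}
The bound \eqref{eq:q1} also holds at intermediate times. The exponents in $\Lambda$ are absolute constants.
\end{lemma}
\begin{proof}
Stop the process if some $\|D_a\|$ exceeds $(1+\lambda)/2$, or if the running value of $q$ exceeds $q_*=n^{C_1}(q+\tau Q)$ for one of the matrices $X$. Since the columns of a cell have squared norm at most $2n$, until then $Q_a\le Q_*=8n^{C_1+2}\tau Q$.

\emph{Entries.} Measuring $e$ changes $\Gamma_{ab}$ by a centred term of squared norm at most $CP_{ae}P_{be}$, and $\sum_eP_{ae}P_{be}\le Q_*$. By (R) and Freedman's inequality, all blocks move by at most $\Lambda Q_*^{1/2}$. So does $\cW$, which is $\Lambda$-Lipschitz in the $D_a$.

\emph{The map $\cP$.} Expanding \eqref{eq:update}, on the surviving cells we have
\begin{equation}\label{eq:elim}
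\cP\mapsto\cP+\cP_{\cdot e}\cW_e\cP_{e\cdot}+\mathcal N_e-\mathcal D_e .
\end{equation}
Here $\mathcal N_e$ has mean zero. The term $\mathcal D_e$ removes the new diagonal blocks, which have norm at most $CP_{ae}^2$.

The blocks of $\mathcal N_e$ are $-\Gamma_{ab}\otimes\Gamma_{ae}R\Gamma_{eb}$ for $a\ne b$, the same with the tensor factors exchanged, and the centred part of $(\Gamma_{ae}R\Gamma_{eb})^{\otimes2}$. Up to that exchange, each of the three has the form $\mathsf V\mathsf A\mathsf V^T$, with $\|\mathsf A\|\le C$ and $\mathsf V=\bigoplus_a1\otimes\Gamma_{ae}$. Hence $\|\mathcal N_e\|\le CQ_*^{1/2}$, and $\mathcal N_e\mathcal N_e^\dagger$ and $\mathcal N_e^\dagger\mathcal N_e$ are at most $CQ_*^{1/2}\bigoplus_aP_{ae}$.

Let $\mathcal Z$ be the sum of the terms $\mathcal N_e-\mathcal D_e$ so far, padded with zeros. By (R) and Freedman's inequality, $\|\mathcal Z\|\le\Lambda Q_*^{1/4}$.

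Later errors never touch the row or column of a measured cell. So \eqref{eq:elim} is exact Gaussian elimination for $\tilde\cP=\cP+\mathcal Z$, where $\cP$ is now the initial map. The running map is the restriction of $(1-\tilde\cP\tilde\cW)^{-1}\tilde\cP$ to the surviving cells, where $\tilde\cW$ collects the maps $\cW_e$ at their times of measurement.

Let $\cH_k$ be the analogue of $\cH$ for the first $k$ measured cells. Positivity gives $\|\cH_k\|\le4\tau$. By the resolvent identity, the running map differs from $\cH_k\cP$ on the surviving cells by at most $\Lambda\tau^2Q_*^{1/4}\le Q^{1/6}$.

\emph{The sums $q_U$.} Since $X_a\mapsto X_a-\Gamma_{ae}RX_e$, one step increases $q_U$ by at most $\zeta+Cu_e$, where
\[
u_e=f_e\sum_{a\in U}f_aP_{ae}+Q_*f_e^2,\qquad\E\zeta=0,\qquad\zeta^2\le Cq_Uu_e .
\]
The sum over $e$ of the first term is a matrix element of the running map, between $\bigoplus_{a\in U}f_a1_a$ and $\bigoplus_ef_e1_e$. For $Y$ supported in $U$, the initial map satisfies
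\begin{equation}\label{eq:smooth}
\|\cP Y\|_2\le Q_U^{1/2}\|Y\|_1 .
\end{equation}
Using $\cH_k\cP=\cP+\cP\cW_k\cH_k\cP$, with $\cW_k$ restricted to the measured cells, we find
\[
\sum_eu_e\le b_U=\Lambda\big[Q_U^{1/2}(q_*^{1/2}+\tau Q^{1/2})+Q^{1/6}q_*\big],
\]
where this $\Lambda$ does not depend on $C_1$. By (R) and Freedman's inequality, the running value of $q_U$ stays below $2q_U+\Lambda b_U$. For $U=\cC$ and $C_1$ large, this is less than $q_*$. So w.o.p.\ the process is never stopped, which proves (a) and \eqref{eq:q1}. The choice $U=\cK$ gives \eqref{eq:q2}.
\end{proof}

\section{Proof of Proposition~\ref{prop:flat}}
\label{app:sweep}

All statements in this appendix hold w.o.p. There are only polynomially many steps, so the exceptional probabilities can be added.

\subsection{Sweeping towards the window}

Divide the cells outside the window into slabs according to $|x|$. Each slab consists of two intervals of length between $w$ and $2w$. We measure the slabs from the outside inwards, with $\cS$ the current slab. At the start of a step, the cells of $\cK$ are farther than $w/2$ from $\cO$ and from all measured cells. By \eqref{eq:screen}, their rows are those of $\Gamma^\circ$ up to negligible errors.

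We show by induction that at the start of each step, for a fixed large $C_2$,
\begin{equation}\label{eq:ind}
\begin{gathered}
Q_a\le Q=n^{C_2}/t,\qquad\|\Gamma_{ab}-\Gamma^\circ_{ab}\|_2^2\le\Lambda/t,\\
\cP=\cP^\circ+(\text{a positivity-preserving map})+O(t^{-1/7}).
\end{gathered}
\end{equation}
Given \eqref{eq:ind}, Lemma~\ref{lem:doeblin} implies for $X\ge0$ in $I$ that
\begin{equation}\label{eq:minor}
\cW(\cP\cW_I)^jX\ge\frac{\tr X}{nt}-\varepsilon,\qquad\|\varepsilon\|_2\le nt^{-1/7}\|X\|_2,
\end{equation}
on the unmeasured cells within distance $t$ of $I$.

By \eqref{eq:sumrule}, $\cP\cW_\cS$ does not increase the trace of positive matrices, and $\cP\cW_\cS V\le V$. Let $X\ge0$. By \eqref{eq:smooth}, one application brings its Frobenius norm below $CQ^{1/2}\tr X$. Now apply \eqref{eq:minor} to the interval of $\cS$ carrying more trace. A fraction $c/n$ of that trace reaches $\cK$, where the next application removes it. The error has trace norm at most $t^{-1/8}\tr X$.

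Thus $(\cP\cW_\cS)^{j+2}$ contracts the trace norm by $1-c/n$. All powers are bounded in the operator norm on matrices, because $\cP\cW_\cS V\le V$. Riesz--Thorin interpolation gives $\|\cH\|\le n^2$, whatever the value of $C_2$.

Apply Lemma~\ref{lem:step} with $\tau=n^2$. By \eqref{eq:start}, $Q_\cK\le\Lambda/t$. For $a\in\cK$, Eq.~\eqref{eq:q2} gives
\[
Q'_a\le\Lambda\big(1/t+\sqrt{Q/t}+Q^{9/8}\big),
\]
with $\Lambda$ independent of $C_2$. This is at most $Q$ for large $C_2$. Part (a) of the lemma restores the other two statements of \eqref{eq:ind}. Errors do not accumulate, because $\cK$ is untouched at the start of each step.

\subsection{Decoupling of the outer region}

Suppose $\cO\ne\emptyset$, so that the sweep has $t^{4-o(1)}$ steps. We show that at its end
\begin{equation}\label{eq:outer}
g\le\Lambda,\qquad\sum_a(\tr F_a)^2\le\Lambda/t .
\end{equation}
Only cells near the current slab contribute to $g$, so $g\le Cw$. By purity, $g=\dim\cO-\|\Gamma_{\cO\cO}\|_2^2$. Hence $g$ is a supermartingale, and measuring $e$ lowers it on average by $\tr[F_e(\cW F)_e]$.

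\emph{The coupling cannot grow back.} At a given step, let $\hat N$ count the excitations in $\cO$ above the most probable eigenstate of its reduced state. At that step $\log\langle e^{\hat N}\rangle\le g/2$. At all later times $g\le8\langle\hat N\rangle\le8\log\langle e^{\hat N}\rangle$. Since $\langle e^{\hat N}\rangle$ is a martingale, Doob's inequality shows that $g$ stays below four times its earlier value plus $8\log^2t$.

Let $\bar g$ be the larger of $n^{C_3}$ and the smallest value of $g$ at the steps so far. Then $g\le C\bar g$ from then on. Call a step \emph{regular} if $\bar g$ has changed by less than a factor $2$ in the preceding $\log t$ steps. All but $O(\log^2t)$ steps are regular. Iterate \eqref{eq:q2} over those $\log t$ steps for a multiple of $\Gamma_{\cdot\cO}$, for which $q_\cK$ is negligible. At regular steps this gives
\begin{equation}\label{eq:Fflat}
\sum_a(\tr F_a)^2\le\Lambda\bar g^2/t ,
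\end{equation}
with $\Lambda$ independent of $C_3$.

\emph{The coupling decreases.} Consider a regular step with $\bar g>n^{C_3}$, so that $g\asymp\bar g$. Measuring $e$ adds to $F$ the term $\cP_{\cdot e}\cW_eF_e$ and a centred term. The latter has squared norm at most $C\sum_aP_{ae}\|\mathsf F_{ae}\|_2^2+CQ_e(\tr F_e)^2$, where $\mathsf F=\Gamma_{\cC\cO}\Gamma_{\cC\cO}^T$.

We have $\|\mathsf F\|_2^2\le Cg$ and $\|\mathsf F_{ae}\|_2^2\le\tr F_a\tr F_e$. Use the first bound for the entries $P_{ae}\le\sqrt g/t$. Use the second for the other entries, whose row sums are at most $\Lambda/\sqrt g$. By \eqref{eq:Fflat} and \eqref{eq:q1}, the sum over $e$ is at most $\Lambda g^{3/2}/t$. Treating $F$ as an extra column in the elimination \eqref{eq:elim}, we get
\[
\|F'-1_\cK\cH F\|_2\le\Lambda t^{-1/2}\big(g^{3/4}+t^{-1/7}g\big).
\]
At least $t/(2n)$ cells of $\cK$ lie within distance $t$ of the interval of $\cS$ that carries more of $g$. For $C_3$ large, \eqref{eq:minor} shows that one of them has $(\cW F')_a\ge g/(4nt)$. Measuring this cell lowers $g$ on average by at least $t^{-2}$. The mean decrease over the next step does not depend on the order, so it is also at least $t^{-2}$.

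From any time on, the expected sum of all future mean decreases is at most $g\le Cw$. By repeated use of Markov's inequality, the total sum is at most $t^{6/5}$. So there are at most $t^{16/5}$ regular steps with $\bar g>n^{C_3}$. Thus $\bar g=n^{C_3}$ long before the sweep ends, and \eqref{eq:Fflat} gives \eqref{eq:outer}. The bound $g\le\Lambda$ persists afterwards.

\subsection{Thinning the window}

Any level between $t^\epsilon$ and $2t^{1/2}$ can be reached in a bounded number of steps $m\to m/\kappa$ with $m^{1/100}\le\kappa\le m^{1/50}$. In each step $\cK$ is a uniformly random subset. Add the map $X_a\mapsto F_a^{1/2}X_aF_a^{1/2}$ to $\cP$, call the result $\hat\cP$, and put $\cL=\hat\cP\cW$. By \eqref{eq:sumrule}, $\cL$ preserves the trace and $\cL V=V$. We propagate the bounds
\begin{equation}\label{eq:mix}
Q_a\le\frac\Lambda m,\qquad\sum_a(\tr F_a)^2\le\frac\Lambda m,\qquad\sum_{i\ge0}\|\cL^iX\|_1\le\Lambda\|X\|_1\ \text{ if }\tr X=0 .
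\end{equation}
Initially the first two follow from \eqref{eq:ind} and \eqref{eq:outer}. For the third, \eqref{eq:smooth} and \eqref{eq:minor} give $\cL^{j+2}X\ge V\tr X/(nt)$ for $X\ge0$, up to trace norm $t^{-1/8}\tr X$. So $\cL^{j+2}$ contracts traceless Hermitian matrices by $1-c/n$.

Assume \eqref{eq:mix}. Hoeffding's inequality for the random set $\cK$ gives $\hat\cP1_\cK=V/\kappa+O(\Lambda m^{-1/2})$ on every cell. Thus $\hat\cP\cW_\cS V\le(1-\frac1{2\kappa})V$, and interpolation gives $\tau\le C\kappa$. Equation~\eqref{eq:q1} propagates the first two bounds. Lemma~\ref{lem:step}(a) shows that blocks move by at most $\Lambda\sqrt{\kappa/m}$, and that
\[
\cL'=1_\cK(1-\cL1_\cS)^{-1}\cL1_\cK+O(m^{-1/7}).
\]

Let $X$ be Hermitian, traceless and supported in $\cK$, and put $u=(1-\cL1_\cS)^{-1}\cL X$. The map $X\mapsto1_\cK u$ preserves positivity and the trace. Hence $v=X-1_\cK u$ is traceless and $\|v\|_1\le2\|X\|_1$. Since $u=\cL(u+v)$, the matrix $u$ equals $\sum_{i\ge1}\cL^iv$ plus a multiple of $V$.

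By \eqref{eq:smooth} and \eqref{eq:mix}, this sum has Frobenius norm at most $\Lambda m^{-1/2}\|X\|_1\le\Lambda\kappa^{-1/2}\|X\|_2$. The condition $\tr1_\cK u=0$ bounds the multiple of $1_\cK V$ in the same way. Therefore
\[
\|\cL'X\|_2\le m^{-1/300}\|X\|_2\qquad(\tr X=0).
\]
This gives \eqref{eq:gap}, and with \eqref{eq:smooth} it gives the third bound in \eqref{eq:mix} at the new level. Adding the changes of the blocks to \eqref{eq:start} and \eqref{eq:ind} gives \eqref{eq:flat}. \qed

\section{Proof of Proposition~\ref{prop:gauss}}
\label{app:flow}

Here we follow the difference of moments one cell at a time, stopping if \eqref{eq:flat} or \eqref{eq:gap} fails. For a frame at level $m$ define
\[
\Upsilon_0=\sum_{a\in\cC}Y_a^TY_a,\qquad\Upsilon_1=Y,\qquad\Upsilon_k=m^{(k-1)/2}\bigoplus_{a\in\cC}Y_a^{\otimes k}\quad(k\ge2).
\]
Let $\pi=(k_1,\dots,k_r)$ be a word of total degree at most $d$ in $Y$. Its \emph{height} is $|\pi|=\sum_{k_i\ge2}(k_i-1)$. Put $\Upsilon_\pi=\bigotimes_i\Upsilon_{k_i}$ and
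\[
b_\pi=\Big\|\sum_j\theta_j\Upsilon_\pi(Y_j)-\tilde\E\,\Upsilon_\pi(\tilde Y)\Big\|_2^2 .
\]

\noindent\textbf{Change of each factor.} Measuring $e$ maps $Y_a$ to $Y_a+B_aY_e$, where $B_a=-\Gamma_{ae}R$ has mean zero and norm at most $\Lambda m^{-1/2}$.

(i) In $\Upsilon_k$ with $k\ge2$, keep the component $a=e$ and set $B_e=0$. This can only increase the new $b_\pi$. Apart from the overall factor $(1-1/m)^{(k-1)/2}$, the factor $\Upsilon_k$ then acquires terms $i=1,\dots,k$. Term $i$ is the image of $\Upsilon_{k-i}\otimes Y_e^{\otimes i}$, or of $Y_e^{\otimes k}$ if $i=k$, under a linear map of norm at most $\Lambda$. The term $i=1$ has mean zero.

(ii) For $\Upsilon_0$, use $\sum_{a\ne e}\Gamma_{ea}Y_a=Y_eJ-D_eY_e-\Gamma_{e\cO}Y_\cO$ and $\sum_aB_a^TB_a=R^T(V_e-F_e)R$. The change consists of two terms. One is a bounded image of $Y_e^{\otimes2}$, whose mean coefficient is $O(\|F_e\|)$ by Lemma~\ref{lem:id}(a). The other is a centred image of $\Upsilon_1\otimes Y_e$, with coefficient $O(\Lambda m^{-1/4})$. Here coefficients are understood up to factors $\Lambda$.

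(iii) A factor $\Upsilon_1$ enters the squared norm through $T^TT$. The computation in (ii), now including $\cO$, shows that on frames $T^TT-1$ is a bounded, centred bilinear form in the components on $e$ alone.

\medskip\noindent\textbf{Counting orders.} Expand the new $b_\pi$ as an inner product. Call the number of factors $Y_e$ in a term, counted on both sides, its \emph{order}. A tensor with $s\ge1$ such factors has mean squared norm over $e$ at most $m^{-s}b_{\pi'}$, where $\pi'$ has $\Upsilon_s$ in their place. By Cauchy--Schwarz, a term of order $s$ contributes at most $\Lambda m^{-s/2}\sqrt{b_{\pi'}b_{\pi''}}$.

Terms of order one have mean zero. Terms of order three or more are $O(\Lambda m^{-3/2})$ times $\sum_{\pi'}b_{\pi'}$. The terms of order two are the following.
\begin{itemize}
\item A single insertion of type (iii) has mean zero.
\item Terms involving (ii) gain a factor $\Lambda m^{-1/4}$ on average.
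\item Two insertions with $i=1$, or one with $i=2<k$, lower the height of each side they act on.
\item One insertion with $i=k=2$ averages to $m^{-1}\cP\cW\Upsilon_2$. By \eqref{eq:gap}, $\cP\cW\Upsilon_2$ is an image of $\Upsilon_0$, which has lower height, plus an image of $\Upsilon_2$ under a map of norm $m^{-c_0}$.
\end{itemize}
The normalization contributes $(1-1/m)^{|\pi|}$. After applying the inequality of arithmetic and geometric means, we obtain
\[
\E b'_\pi\le\Big(1-\frac{|\pi|}{2m}\Big)b_\pi+\frac\Lambda m\sum_{|\pi'|<|\pi|}b_{\pi'}+m^{-1-c_0/2}\sum_{\pi'}b_{\pi'} .
\]
Let $\gamma=c_0/(4d)$ and $\mathcal A_m=\sum_\pi m^{-\gamma|\pi|}b_\pi$. The last inequality gives $\E\mathcal A_{m-1}\le(1+\Lambda m^{-1-\gamma})\mathcal A_m$. The product of these factors over $m\ge t^\epsilon$ tends to one.

\medskip\noindent\textbf{Initial value.} At level $m_0$, Eq.~\eqref{eq:frames} and Gaussian moment bounds give $b_\pi\le\Lambda$ for every word. A word of height zero contains only $\Upsilon_0$ and $\Upsilon_1$. We have $\Upsilon_0=1+O(1/N)$ for each $Y_j$, and the same holds for $\tilde Y$ in every moment, since $g\le\Lambda$. If no factor $\Upsilon_1$ is present, the two averages thus cancel up to $O(1/N)$. Otherwise each average has squared norm $O(1/N)$, because different $Y_j$, like independent copies of $\tilde Y$, are nearly orthogonal. Hence
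\[
\mathcal A_{m_0}\le\Lambda m_0^{-\gamma}+C/N\le t^{-\gamma/3}.
\]
The words $(1,\dots,1)$ have weight one in $\mathcal A_{m_1}$. Markov's inequality gives \eqref{eq:moments} with $\delta=\gamma/10$. \qed

\end{document}
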